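# Permutation polynomials of small degree modulo additive polynomials in characteristic 2

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $q=2^t$, and let $\operatorname{wt}(m)$ be the number of binary ones of $m$. Every $f\in\mathbb F_q[x]$ of degree less than $q$ can be written uniquely as
$$f=f(0)+g+L,\qquad g=\sum_{\operatorname{wt}(m)\ge2}g_mx^m,\qquad L=\sum_{\ell=0}^{t-1}c_\ell x^{2^\ell}.$$
We call $n=\deg g$ the *nonlinear degree* of $f$. We call $g$ *quadratic* if all its exponents have weight 2. "PP" means permutation polynomial. A PP is *exceptional* if it permutes infinitely many extensions of $\mathbb F_q$. The polynomials $af(bx+c)+d$ with $ab\neq0$ are *equivalent* to $f$.

### Known results

- Dickson [D] classified PPs of degree at most 5. Li, Chandler and Xiang [LCX] did degrees 6 and 7 in characteristic 2, and Fan [F1] did degree 8.
- Bereg et al. [B] computed almost all PPs of degree at most 10 for $q\le97$.
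- In general, a PP is exceptional if $q\ge(\deg f)^4$ (von zur Gathen [G]). Fan's refinement [F2] has the same order of magnitude.
- For unrestricted $L$, the classifications I know concern particular monomials $g$. Li and Wang treated $x^{2^i+1}+L$ with $\gcd(i,t)=1$ and certain other powers [LW1], and also $x^{-1}+L$ [LW2].

### New results

We replace the bound on the degree by a bound on the nonlinear degree. Thus $L$ is any of $q^t$ additive polynomials, and $\deg f$ may be as large as $q/2$, far outside the range of the Weil bound.

**Theorem 1.** There is an effectively computable $t_0$ such that, for $t\ge t_0$, a polynomial of nonlinear degree $3\le n\le9$ permutes $\mathbb F_{2^t}$ if and only if it is equivalent to one of the following.

| Polynomial | Condition |
|---|---|
| $x^3,\quad x^5+x^3+x,\quad x^6,\quad x^9,\quad (x^3+1)^3$ | $t$ odd |
| $x^5$ | $4\nmid t$ |
| $x^7,\quad x^7+x^5+x$ | $3\nmid t$ |

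For these $t$, the theorems of [LCX] are the case $n\in\{6,7\}$, $\deg L\le4$. The theorem of [F1] is the case $n\le7$, $\deg L=8$.

The next theorem applies in every odd degree.

**Theorem 2.** Let $g$ have odd degree $n$. Suppose that either

(a) $x^{2^\delta-1}$ occurs in $g$, where $\delta=\lfloor\log_2(n+1)\rfloor$, or

(b) $g$ is quadratic.

There are effectively computable $t_0(n)$ and $C(n)$ such that, for $t\ge t_0(n)$, every PP $g+L$ is exceptional and has degree at most $C(n)$. If $n=7$ or $n-1$ is a power of 2, then $\deg L<n$.

Condition (a) asks only that one coefficient be nonzero, and it is automatic when $n=2^\delta-1$.

The thresholds produced by the proofs are large, so Theorems 1 and 2 do not list sporadic PPs over small fields. The following result has no threshold.

**Theorem 3.** Let $n=2^\delta-1$. If $\delta\mid t$, then $g+L$ is never a PP. If $t\equiv1\pmod\delta$ and $g+L$ is a PP, then $\deg L<n$.

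Hence, for every $t\not\equiv2\pmod3$, the degree 7 list of [LCX] is already the list of all PPs of nonlinear degree 7.

To state the main tool, let $\delta$ be the largest weight of an exponent of $g$. This agrees with the uses of $\delta$ above. We identify binary words, written with the least significant digit first, with integers. A *tiling word* for $g$ is a word $e$ of some length $\pi\ge1$ such that
$$\delta\operatorname{wt}(e)=\pi,\qquad ne<2(2^\pi-1),\qquad \Delta:=[x^{2^\pi-1}]\,g^e\ne0 .$$

**Theorem 4.** Suppose $g$ has a tiling word of length $\pi$ and $g+L$ is a PP. Then there are additive polynomials $A\ne0$ and $B$ over $\mathbb F_q$, of degrees effectively bounded in terms of $n$ and $\pi$, such that
$$L(A(w))=B(w)\quad\text{for all }w\in\mathbb F_q .$$

The proof uses Stickelberger's congruence in the manner of Ax [A], and cyclic carry sequences as in Hollmann and Xiang [HX]. It isolates certain minors of the Dickson matrix of $L$ and shows that they vanish.

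### Standard facts

Besides [G], we use the following.

**(W)** (Weil.) An absolutely irreducible curve over $\mathbb F_q$ of bounded degree has $q+O(\sqrt q)$ rational points. A component having a place of degree one is absolutely irreducible.

**(T)** ([FGS], [M].) An exceptional polynomial of odd degree over $\mathbb F_q$ is a composition, over $\mathbb F_q$, of linear polynomials and Dickson polynomials $D_m(x,b)$ of prime degree. Here $D_m(x,0)=x^m$ is a PP if and only if $\gcd(m,q-1)=1$. For $b\ne0$, $D_m(x,b)$ is equivalent to $D_m(x,1)$, and is a PP if and only if $\gcd(m,q^2-1)=1$.

Throughout, we assume that $f(0)=0$ and that $g$ is monic.

## 2. The 2-adic expansion

Put $\psi(y)=(-1)^{\operatorname{Tr}y}$, and let $[y]$ be the Teichmüller lift of $y$. Stickelberger's congruence gives
$$\psi(y)=\sum_{k=0}^{q-1}\Gamma_k[y]^k,\qquad\Gamma_0=1,\qquad \Gamma_k\equiv2^{\operatorname{wt}k}\pmod{2^{\operatorname{wt}k+1}}.\tag{1}$$

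*Positions* are elements of $\mathbb Z/t$. There are two kinds of *terms*.

- A *$g$-term* is a pair $(m,s)$ with $g_m\ne0$ and $s$ a position. It has *shift* $s$, *exponent* $m2^s$ and *value* $g_m^{2^s}$.
- An *$L$-term* is a pair $(i,j)$ of positions. It has shift $i$, exponent $2^j$ and value $c_{ij}=c_{j-i}^{2^i}$. We call $i$ its *source* and $j$ its *target*.

Let $E$ be a nonconstant binary word of length $t$. A *diagram* for $E$ is a set of terms with
$$\sum\text{exponent}\equiv0,\qquad\sum2^{\text{shift}}\equiv E\pmod{q-1}.$$
Its value is the product of the values of its terms.

**Lemma 5.** Suppose $f$ is a PP and every diagram for $E$ has at least $W$ terms. Then the values of the diagrams with exactly $W$ terms sum to zero.

*Proof.* Write $f=\sum f_mx^m$. For $\lambda\ne0$ we have $\sum_x\prod_m\psi(\lambda f_mx^m)=0$. Expand each factor by (1), with summation index $k_m$. The binary digits of the $k_m$ specify a set of terms.

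For $k>0$, the sum $\sum_x[x]^k$ is $q-1$ if $q-1\mid k$, and is 0 otherwise. By independence of characters, the coefficient of $[\lambda]^E$ vanishes. Divide that coefficient by $2^W$ and reduce modulo 2. ∎

*Proof of Theorem 3.* Positive exponents summing to $0$ modulo $q-1$ have total weight at least $t$. The only exponent of $f$ of weight $\delta$ is $n$.

If $\delta\mid t$, take $E=(q-1)/n$. Every diagram has at least $t/\delta$ terms. Exactly one has $t/\delta$ terms, and its value is 1. By Lemma 5, $f$ is not a PP.

Now let $t=a\delta+1$ and let $f$ be a PP. For $\xi\neq0$, take $\lambda=\xi^n$ and replace $x$ by $x/\xi$. This gives
$$\sum_x\psi\Big(x^n+\sum_{m<n}g_m\xi^{n-m}x^m+\nu x\Big)=0,$$
where $\nu$ is defined by $\operatorname{Tr}(\nu x)=\operatorname{Tr}(\xi^nL(x/\xi))$.

Expand by (1). The empty set of terms contributes $q$. Every other contributing set has at least $a+1$ terms, and those with exactly $a+1$ terms satisfy $\sum(\delta-\operatorname{wt}m)\le\delta-1$.

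If such a set uses $\nu x$, then all its other terms come from $x^n$ and there are no carries. These sets contribute $\operatorname{Tr}\nu$. Since $\operatorname{wt}(n-m)=\delta-\operatorname{wt}m$, the other sets contribute powers of $\xi$ whose exponents have weight at most $\delta-1$. Therefore the function
$$\operatorname{Tr}\nu=\sum_\ell\operatorname{Tr}(c_\ell\xi^{n-2^\ell})$$
on $\mathbb F_q^*$ involves only exponents of weight at most $\delta-1$.

For $\ell\ge\delta$, the residue of $n-2^\ell$ is the complement of the word $1\,0^{\delta-1}1^{\ell-\delta}0^{t-\ell}$. Its weight is $t-\ell+\delta-1\ge\delta$, which determines $\ell$. Its $t$ rotations are distinct, because $t\ne2\delta$. Hence $c_\ell=0$. ∎

## 3. Proof of Theorem 4

In this section, implied constants depend only on $n$ and $\pi$. Choose $1\le h\le\pi$ with $h\equiv t\pmod\pi$, and put
$$W=(t-h)/\delta+h.$$

### 3.1 Carries and cost

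Consider a diagram for $E$ with at most $W$ terms. At a position $p$, define:

- $G_p$, the number of $g$-terms with shift $p$;
- $T_p$, the number of targets at $p$;
- $N_p$, the number of all terms with shift $p$;
- $X_p=T_p+\sum m$, where the sum is over the $g$-terms $(m,p)$.

Let $E_p$ be the digits of $E$, and put
$$\kappa_p=\frac1{q-1}\sum_{r=0}^{t-1}X_{p+r}2^r,\qquad \eta_p=\frac1{q-1}\sum_{r=0}^{t-1}(N_{p+r}-E_{p+r})2^r .$$
These are integers with $\kappa_p\ge1$ and $\eta_p\ge0$. They satisfy
$$2\kappa_{p+1}=\kappa_p+X_p,\qquad2\eta_{p+1}=\eta_p+N_p-E_p.\tag2$$

Define the *cost* of $p$ to be
$$\delta(G_p+T_p)-1+\operatorname{wt}(\kappa_p-1)-\operatorname{wt}(\kappa_{p+1}-1).$$
Weight is subadditive, and $2(\kappa_{p+1}-1)+1=(\kappa_p-1)+X_p$. So the cost of $p$ is at least $(\delta-1)T_p$.

The total cost is
$$\delta\cdot\#\{\text{terms}\}-t\le h(\delta-1).$$
Hence there are at most $h$ $L$-terms, and $\kappa_p,\eta_p=O(1)$.

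Call $p$ *clean* if $\kappa_p=1$ and $\eta_p=0$. An interval $S=[p,p')$ with clean endpoints has cost $\delta\sum_S(G_s+T_s)-|S|$, and it satisfies
$$\sum_{s\in S}X_s2^{s-p}=2^{|S|}-1,\qquad\sum_{s\in S}N_s2^{s-p}=\sum_{s\in S}E_s2^{s-p}.\tag3$$
Conversely, suppose a set of terms satisfies (3) on each interval of a partition of $\mathbb Z/t$. Then it is a diagram, and the endpoints of the intervals are clean.

A *run* is a stretch of $E$ made of consecutive copies of $e$, called *blocks*. Its *boundaries* are the endpoints of its blocks.

**Lemma 6.**

(i) There is $M=O(1)$ such that every run of $M$ blocks has a clean boundary.

(ii) Suppose the interval between two clean boundaries of a run has cost zero and contains no source. Then every boundary between them is clean.

*Proof.* For an interval $I$, summing costs gives $\sum_IN_p\le|I|/\delta+O(1)$. If $I$ is a run, then $\sum_IE_p=|I|/\delta$, so summing (2) gives $\sum_I\eta_p=O(1)$.

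Put $\theta=\kappa-n\eta$. In a block without targets we have $X_p\le nN_p$. So the values $\theta,\theta'$ at the start and end of the block satisfy
$$2^\pi\theta'\le\theta+ne .$$
Since $ne<2(2^\pi-1)$, it follows that
$$\theta\ge2\Rightarrow\theta'<\theta,\qquad\theta\le1\Rightarrow\theta'\le1.\tag4$$
At most $h$ blocks contain targets. Thus all but $O(1)$ boundaries of a run have $\theta\le1$ and $\eta=0$, and these boundaries are clean. This proves (i).

In (ii), there are no targets in the interval and $\sum N_p=\sum E_p$. Summing (2) shows that $\eta$ vanishes throughout the interval. Now apply (4). ∎

Let $S=[p,p')$ have length divisible by $\pi$. Define
$$\Theta_S(z)=\sum(\text{value})\,z^{\sum2^{s-p}},$$
where the sum is over all sets of $|S|/\delta$ $g$-terms $(m,s)$ with $s\in S$ and $\sum m2^{s-p}=2^{|S|}-1$. We need two properties of $\Theta_S$.

**(P1)** *The word $ee\cdots e$ has nonzero coefficient in $\Theta_S$.*

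Its weight equals the number of terms, so the shifts are exactly the positions of its ones. By (4), $\kappa=1$ at each boundary. The coefficient is therefore a product of conjugates of $\Delta$.

**(P2)** *After enlarging $M=O(1)$, no exponent of $\Theta_S$ has $M$ consecutive ones.*

By comparing weights, the numbers $m2^{s-p}$ have disjoint binary supports of size $\delta$. So an interval $I$ contains at most $|I|/\delta+O(1)$ shifts. In the sum $\sum2^{s-p}$, the carry into $I$ is $O(1)$. Hence this sum has at most $|I|/2+O(1)$ ones in $I$.

### 3.2 The test words

Let $U$ be the run of $M$ blocks, and let $e^{(r)}$ be the run of $r$ blocks. Put
$$\rho=6M\pi+M+1,\qquad D=\rho+h+1,\qquad K=h(D+\pi).$$

Our words $E$ consist of $h$ *hole segments* followed by $h$ *site segments*:
$$\text{hole: }\ U\,\big(U\,e^{(r)}\,0\,e^{(K-r)}\,U\big)\,U,\qquad\qquad\text{site: }\ U\,\big(UU\,\omega\,UU\big)\,U .$$
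The part in parentheses is the *core* of the segment. Each hole segment has its own parameter $0\le r\le K$. Each site segment has its own arbitrary binary word $\omega$.

The hole segments fill $[0,R)$, where $R=h((4M+K)\pi+1)=O(1)$. If $t\le R$, Theorem 4 holds with $A=w$ and $B=L$, so assume $t>R$. The site segments $S_1,\dots,S_h$ partition $[R,t)$. Their lengths, to be chosen in §3.4, are multiples of $\pi$ and at least $D$.

Take a diagram for $E$ with at most $W$ terms. By Lemma 6(i), each hole core has a clean boundary on either side of the inserted 0. The interval between these boundaries has length $\equiv1\pmod\delta$. Its cost is therefore $\equiv-1\pmod\delta$, and hence at least $\delta-1$. Comparing with the total cost gives:

> The diagram has exactly $W$ terms, each hole core has cost $\delta-1$, and all other positions have cost zero. $\qquad(5)$

In particular, Lemma 5 applies to every such word $E$.

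### 3.3 A determinant identity

For a site segment $S=[p,p')$, let $S^0$ be the subinterval carrying $U\omega U$. Let $\mu(\omega)$ be the coefficient of the word $U\omega U$ in $\Theta_{S^0}$.

Define $v(\omega)\in\mathbb F_q^S$ as follows. For $i$ in the core, $v(\omega)_i$ is the coefficient of the word of the whole segment in $z^{2^{i-p}}\Theta_S$. The other entries are zero. Put
$$V_S=\Big\{\sum_\omega\varphi(\omega)v(\omega)\ :\ \varphi(\omega)\in\mathbb F_q,\ \sum_\omega\varphi(\omega)\mu(\omega)=0\Big\}.$$

**Lemma 7.** $V_S$ has codimension at most $\rho$ in $\mathbb F_q^S$.

*Proof.* Let $\Lambda$ be the interval carrying $\omega$. Let $\omega^*$ be the largest $\omega$ whose segment word has nonzero coefficient in $\Theta_S$. It exists by (P1).

Let $i\in\Lambda$ lie below the top $M$ positions of $\Lambda$. By (P2), adding a 1 to $\omega^*$ at position $i$ causes no overflow. Call the resulting word $\omega_i$. Then $v(\omega_i)_i\ne0$. By maximality of $\omega^*$, we have $v(\omega_i)_{i'}=0$ for all $i'<i$ in $\Lambda$.

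These $|\Lambda|-M$ vectors are therefore independent. Hence $\dim V_S\ge|\Lambda|-M-1=|S|-\rho$. ∎

For a hole segment $H$ with parameter $r$, define $\beta^{(r)}\in\mathbb F_q^H$ as follows. The entry $\beta^{(r)}_j$ is the sum of the values of the sets of $(|H|-1)/\delta$ $g$-terms which, together with one target at $j$, satisfy (3) on $H$.

The shifts in such a set are exactly the positions of the ones of the word. Let $j_r$ be the position of the inserted 0. If $j\ge j_r$, then (4) forces $\kappa_{j_r}=1$, and then (2) forces $j=j_r$. The entry at $j_r$ is a product of conjugates of $\Delta$. So the last nonzero entry of $\beta^{(r)}$ is at $j_r$, and **the vectors $\beta^{(0)},\dots,\beta^{(K)}$ are linearly independent.**

Extend all these vectors by zero to $\mathbb Z/t$, and let $\mathbf C=(c_{ij})$.

**Lemma 8.** Let $\alpha_a\in V_{S_a}$ for $1\le a\le h$. For $1\le b\le h$, let $\beta_b$ be any one of the vectors $\beta^{(r)}$ of the $b$-th hole segment. Then
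$$\det(\alpha_a\cdot\mathbf C\beta_b)_{a,b}=0 .$$

*Proof.* Let $\varphi_a$ be coefficients defining $\alpha_a$. Multiply the identity of Lemma 5 by $\prod_a\varphi_a(\omega_a)$ and sum over all $\omega_1,\dots,\omega_h$.

First consider the diagrams in which $S_a$ is the first site whose core contains no source. By (5) and Lemma 6, the endpoints of $S_a^0$ are clean. Such a diagram therefore splits into a set counted by $\Theta_{S^0_a}$ and a part outside $S_a^0$. The possible outside parts do not depend on $\omega_a$. So the total contribution of these diagrams has the factor $\sum_\omega\varphi_a(\omega)\mu(\omega)=0$.

In the remaining diagrams, every site core contains a source. There are at most $h$ $L$-terms, so each site core contains exactly one source, and there are no other sources. By (5), each hole core contains exactly one target. By Lemma 6, all junctions between segments are clean.

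Such a diagram thus amounts to independent choices satisfying (3) in the $2h$ segments, together with a bijection from the sources to the targets. The number of $g$-terms in each segment is fixed by (5). The total contribution is
$$\sum_{\sigma}\prod_a\alpha_a\cdot\mathbf C\beta_{\sigma(a)},$$
summed over all permutations $\sigma$ of $\{1,\dots,h\}$. In characteristic 2 this is the determinant. ∎

### 3.4 Conclusion

For the $b$-th hole segment, let $Y_b$ be the span of the restrictions to $[R,t)$ of the $K+1$ vectors $\mathbf C\beta^{(r)}$. We claim that $\dim Y_b\le K$ for some $b$.

Suppose not. Starting at $R$, lengthen an interval $\pi$ positions at a time, until the restriction of some $Y_b$ to it has dimension at least $D$. Call this interval $S_1$, and relabel that space as $Y_1$. Every $Y_b$ has dimension less than $D+\pi$ on $S_1$.

Continue with the remaining spaces and positions, and let $S_h$ be the final remainder. Since $K=h(D+\pi)$, the process succeeds, and each $Y_a$ has dimension at least $D$ on $S_a$.

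By Lemma 7, the pairing of $V_{S_a}$ with $Y_a$ has rank at least $D-\rho=h+1$. We can therefore choose $\alpha_a$ and $\beta_a$ successively so that
$$\alpha_a\cdot\mathbf C\beta_b=0\quad(b<a),\qquad\alpha_a\cdot\mathbf C\beta_a\ne0.\tag6$$
This contradicts Lemma 8, and proves the claim.

Consequently there is a nonzero vector $\beta$, supported in $[0,R)$, such that $\mathbf C\beta$ is also supported in $[0,R)$. Put
$$A(w)=\sum_{0\le j<R}\beta_j^{2^{-j}}w^{2^{R-j}},\qquad B(w)=\sum_{0\le i<R}(\mathbf C\beta)_i^{2^{-i}}w^{2^{R-i}}.$$
Direct substitution gives $L(A(w))=B(w)$ on $\mathbb F_q$. This proves Theorem 4. ∎

### 3.5 A variant

One sextic will need the following modification.

**Lemma 9.** Let $\gamma\ne0$, and suppose that for all $\lambda\neq0$,
$$\sum_y\frac{1+\psi(y)}2\cdot\frac{1+\psi(\gamma\lambda)}2\,\psi\big(\lambda(y^3+L(y))\big)=0 .$$
Then $L$ satisfies the conclusion of Theorem 4, with an absolute bound on the degrees.

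*Proof.* Take $g=x^3$, with the tiling word $10$ of length 2. Expanding the two new factors by (1) adds two kinds of objects to the diagrams:

- *bare targets* $j$, of value 1, counted in $T_j$ and $X_j$;
- *bare sources* $i$, of value $\gamma^{2^i}$, counted in $N_i$.

Suppose a diagram has $\tau$ bare targets and $\sigma$ bare sources, and put $Z=\sum_p(G_p+T_p)$. The exponent of the power of 2 attached to it is
$$Z-\min(\tau,1)+\max(\sigma-1,0).$$
Sets with $Z=0$ carry a factor $q$ and can be ignored.

If this exponent is at most $W-1$, then $t/2\le Z\le W$ and $\sigma=O(1)$. So §§3.1–3.2 apply, and they give $Z=W$. Hence the values of the diagrams with $Z=W$, $\tau\ge1$ and $\sigma\le1$ sum to zero.

These diagrams have at most $h$ sources, with equality only if $\tau=\sigma=1$. Write $\boldsymbol\gamma=(\gamma^{2^i})_i$ and $\mathbf 1=(1,\dots,1)$. The proof of Lemma 8 now gives
$$\det\begin{pmatrix}\alpha_a\cdot\mathbf C\beta_b&\alpha_a\cdot\boldsymbol\gamma\\ \mathbf 1\cdot\beta_b&0\end{pmatrix}=0.$$

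Here each $\Theta_S$ is a monomial. So the vectors $v(\omega_i)$ of Lemma 7 are unit vectors lying in $V_S$. Each $\beta^{(r)}$ is also a unit vector.

In §3.4, take $\alpha_1$ to be a unit vector and take any $\beta_1$. For $a\ge2$, impose $\alpha_a\cdot\boldsymbol\gamma=0$ in addition to (6), which the rank bound allows. The determinant is then nonzero. The rest of §3.4 is unchanged. ∎

In Theorem 4 and Lemma 9 **we may assume that $A$ or $B$ has nonzero derivative**. Indeed, if both are polynomials in $w^2$, we replace $w^2$ by $w$.

## 4. Proof of Theorem 2

In case (a), $e=1$ is a tiling word of length $\delta$, because $n\le2^{\delta+1}-3$. In case (b) we have $n=2^k+1$, and $e=2^k-1$ is a tiling word of length $2k$.

Let $f$ be a PP, let $t$ be large, and take $A,B$ from Theorem 4. Write $\Bbbk=\overline{\mathbb F}_q$ and $N=n-1$. Let $s$ be the largest power of 2 dividing $N$. For $u_0\in\mathbb F_q$, put
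$$u=u_0+A(w),\qquad v=L(u_0)+B(w),\qquad P(x)=\frac{g(x+u)+g(x)+v}{u}.$$
The polynomial $P$ is monic of degree $N$ in $x$. Apart from the summand $v/u$, its coefficients are polynomials in $w$.

A rational point of $P=0$ with $u\ne0$ would give $f(x+u)=f(x)$. So by (W), **$P$ is reducible over $\Bbbk(w)$.**

We use the following fact about Newton polygons.

**(N)** Suppose a monic polynomial of degree $N$ has a constant term with a pole of order $d$ at some place, and its other coefficients are regular there. Then every factor has degree divisible by $N/\gcd(N,d)$.

If moreover $d$ is odd, then the residual polynomial $Z^{\gcd(N,d)}+\text{const}$ is separable. Roots of complementary factors then have different leading terms, so the resultant of these factors has a pole.

### Step 1: $A$ is separable

Suppose $A'=0$. Then $B'$ is a nonzero constant. Take $u_0=0$, and write $P=P_1P_2$ with nonconstant monic factors.

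At $w=0$, the function $v/u$ has a pole of odd order. By (N), $s$ divides $\deg P_1$ and $\deg P_2$. We show that the rational function $\mathcal R=\operatorname{Res}_x(P_1,P_2)$ has a pole but no zero, which is impossible.

*Finite points with $u\ne0$.* We have $\partial_w(uP)=B'\ne0$. So $P_1$ and $P_2$ have no common root at such a point, and $\mathcal R\neq0$ there.

*Finite points with $u=0$.* If $v\ne0$ there, then the pole order of $v/u$ is a power of 2. By (N), the odd number $N/s$ also divides $\deg P_1$, which is impossible. So $v=0$ there. The pole order of $v/u$ is then odd, and $\mathcal R$ has a pole by (N).

*The point $w=\infty$.* Use an absolute value at this place, so that $|u|>1$. Put
$$Q(y)=u^{-N}P(uy)=G(y)+v/u^n,$$
and let $Q=Q_1Q_2$ be the corresponding monic factorization. The coefficients of $G$ are polynomials in $1/u$, and $G$ reduces to the separable polynomial $(y+1)^n+y^n$.

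It suffices to show that $|Q_2(y)|\ge1$ at every root $y$ of $Q_1$. We have $|v|=|u|^{2^j}$ for some $j\in\mathbb Z$. If $2^j<n$, the inequality follows from separability of the reduction.

If $2^j>n$, then every root of $Q$ has $|y|=|u|^{(2^j-n)/N}>1$. The derivative $G'$ reduces to $(y+1)^N+y^N$, which has degree $N-s$.

The nonzero terms of $G'(y)$ with degrees in $[N-s,N-1]$ have distinct absolute values. This is because their coefficients have absolute values in $|u|^{\mathbb Z}$, while $i(2^j-n)/N\notin\mathbb Z$ for $0<i<s$. The terms of lower degree are smaller than $|y|^{N-s}$. Hence $|G'(y)|\ge|y|^{N-s}$, and
$$|Q_2(y)|=\frac{|G'(y)|}{|Q_1'(y)|}\ge|y|^{\deg Q_2-s+1}\ge1 .$$
This completes Step 1.

### Step 2: $L$ has bounded degree

For every $u_0\in\mathbb F_q$, the zeros of $u$ in $\Bbbk$ are now simple. The function $v$ must vanish at each of them, since otherwise (N) would make $P$ irreducible.

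Taking $u_0=0$ gives $\ker A\subseteq\ker B$ over $\Bbbk$. Hence $B=L_0\circ A$ for an additive polynomial $L_0$ of bounded degree.

For arbitrary $u_0\in\mathbb F_q$, choose $w\in\Bbbk$ with $A(w)=u_0$. Then $L(u_0)=B(w)=L_0(u_0)$. Thus $L=L_0$, so $\deg f\le C(n)$. By [G], $f$ is exceptional for large $t$.

### Step 3: the cases $N=s$ and $n=7$

We may now take $u=w$ and $v=L(u)$. Suppose $\deg L=2^j>n$. At infinity, the constant term of $Q$ has a pole of odd order $2^j-n$. By (N), every factor of $P$ has degree divisible by $s$. If $N=s$, then $P$ is irreducible, a contradiction.

Let $n=7$, so that every factor of $P$ has even degree. With $z=x^2+ux$,
$$P=z^3+(g_5+g_6u)z^2+(u^4+g_5u^2+g_3)z+f(u)/u .$$
If this cubic in $z$ is irreducible over $\Bbbk(u)$, then every factor of $P$ has degree divisible by 3 and by 2. So $P$ is irreducible, a contradiction.

If the cubic has exactly one root $z_0\in\Bbbk(u)$, then $z_0\in\mathbb F_q[u]$. Then $x^2+ux+z_0$ is an absolutely irreducible factor of $P$ over $\mathbb F_q$, and (W) gives a contradiction.

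So the cubic splits over $\Bbbk[u]$. Translating $z$ by $g_5+g_6u$ turns it into $z^3+p(u)z+r(u)$, with $\deg p=4$ and $\deg r=2^j-1\ge7$. Each root then has degree $(2^j-1)/3$. Being an integer, this degree is at least 5.

On the other hand, let $z_1,z_2$ be two of the roots and let $\zeta$ be a primitive cube root of unity. Then
$$p=(z_1+\zeta z_2)(z_1+\zeta^2z_2).$$
Both factors have degree at most 4, and hence so do $z_1$ and $z_2$. This contradiction proves Theorem 2. ∎

## 5. Proof of Theorem 1

The listed polynomials are PPs under the stated conditions, by (T). Conversely, let $f$ be a PP, with $t$ large.

If $n\in\{3,5,7,9\}$, then either $g$ contains $x^7$ or $g$ is quadratic. By Theorem 2, $f$ is exceptional of degree $n$. Now (T) gives the entries of odd degree in the table. Here we use that $D_3(x,1)$ is never a PP, that $D_5(x,1)=x^5+x^3+x$, and that $D_7(x,1)=x^7+x^5+x$. In degree 9 we get $(x^3+b)^3$ with $t$ odd, and scaling makes $b\in\{0,1\}$.

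It remains to treat $g=x^6+ax^5+cx^3$. The equation $f(x+u)=f(x)$ reads
$$u(u+a)z^2+u(au^2+c)z=f(u),\qquad z=x^2+ux.\tag7$$

**Case 1: $a\ne0$ and $c\ne a^3$.** Since $[x^{15}]g^3=a^3+c$, the word $1100$ is a tiling word. Take $A,B$ from Theorem 4. In (7), substitute $u=a+A(w)$ and $f(u)=g(u)+L(a)+B(w)$. This gives a curve of bounded degree.

At $w=0$, the coefficient of $z^2$ vanishes and the coefficient of $z$ does not. By Hensel's lemma there is a root $z_0\in\mathbb F_q[[w]]$. The other root is $z_0+(au^2+c)/(u+a)$. For this second root, $y=x/u$ satisfies
$$y^2+y=\frac{a^3+c}{a^2A(w)}+(\text{a series regular at }0).$$

Write $A=A_1^{2^i}$ with $A_1$ separable. Modulo elements of the form $\phi^2+\phi$, the right side has a simple pole. So this extension of $\mathbb F_q((w))$ is totally ramified, and the curve has a place of degree one. By (W), (7) has a solution with $u\ne0$, a contradiction.

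**Case 2: $a\neq0$ and $c=a^3$.** After scaling, $f=(x^2+x)^3+L_1$ with $L_1$ additive. Put $\gamma=f(1)\ne0$.

Choose an $\mathbb F_2$-linear map $\epsilon:\mathbb F_q\to\mathbb F_2$ with $\epsilon(1)=1$. Then $L_1+\gamma\epsilon$ kills 1. So there is an additive $L_2$ with
$$f(x)=y^3+L_2(y)+\gamma\epsilon(x),\qquad y=x^2+x.$$
The map $x\mapsto(y,\epsilon(x))$ is a bijection onto $\ker\operatorname{Tr}\times\mathbb F_2$. Hence the equations $\sum_x\psi(\lambda f(x))=0$ are the hypothesis of Lemma 9 for $L_2$. We obtain $A,B$ of bounded degree with $L_2\circ A=B$ on $\mathbb F_q$.

Put $v=B+\gamma$ if $A$ is separable, and $v=B$ otherwise. In either case $v/A$ has a pole of odd order at $w=0$. Consider the curve
$$u^2+u=A(w),\qquad y^2+Ay+A^2=v/A,\qquad y=x^2+x .$$
The first equation has a solution $u\in\mathbb F_q[[w]]$. The other two give a quartic in $x$, which is totally ramified by its Newton polygon. So the curve has a place of degree one.

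By (W), the curve has a rational point with $A(w)\ne0$. At this point $u\notin\{0,1\}$ and $f(x+u)+f(x)\in\{0,\gamma\}$. Thus $f(x+u)$ equals $f(x)$ or $f(x+1)$, a contradiction.

**Case 3: $a=0$ and $c\ne0$.** Here
$$\operatorname{Tr}(f(u)/c^2)=\operatorname{Tr}(L(u)/c^2)=\operatorname{Tr}(bu)$$
for some $b\in\mathbb F_q$. By Weil's bound for additive character sums, at least $q/4-O(\sqrt q)$ nonzero elements $u$ satisfy both $\operatorname{Tr}(bu)=0$ and $\operatorname{Tr}(c/u^3)=1$.

For such a $u$, the first condition shows that the quadratic in (7) has two roots $z\in\mathbb F_q$. They differ by $c/u$. By the second condition, one of them has $\operatorname{Tr}(z/u^2)=0$, and so has the form $x^2+ux$ with $x\in\mathbb F_q$. This is again a contradiction.

**Case 4: $a=c=0$.** As a function, $f$ is the square of a PP of nonlinear degree 3. That PP is equivalent to $x^3$, so $f$ is equivalent to $x^6$ and $t$ is odd. ∎

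## 6. The threshold must grow with $n$

Let $r=2^k\ge4$. Let $\mathrm N$ and $\mathrm T$ be the norm and trace from $\mathbb F_{r^3}$ to $\mathbb F_r$. Choose $b$ with $\mathrm Nb\notin\{0,1\}$, and put
$$f=x^{r+1}+\frac{b\,x^{2r}+(\mathrm Nb/b)\,x^2}{1+\mathrm Nb}.$$
For $u\ne0$, the equality $f(x+u)=f(x)$ would force $\mathrm T(f(u)/u^{r+1})=0$. But this trace equals $\mathrm N(1+bu^{r-1})/(1+\mathrm Nb)$, which is nonzero.

So $f$ is a PP with $n=r+1$ and $\deg L>n$. I do not claim that these trinomials are new. They show that Theorem 2 requires $t_0(2^k+1)>3k$.

## References

[A] J. Ax, Zeroes of polynomials over finite fields, *Amer. J. Math.* 86 (1964).

[B] S. Bereg, B. Malouf, L. Morales, T. Stanley, I. H. Sudborough, A. Wong, Equivalence relations for computing permutation polynomials, arXiv:1911.12823.

[D] L. E. Dickson, The analytic representation of substitutions on a power of a prime number of letters with a discussion of the linear group, *Ann. of Math.* 11 (1896–97).

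[F1] X. Fan, Permutation polynomials of degree 8 over finite fields of characteristic 2, arXiv:1903.10309.

[F2] X. Fan, The Weil bound and non-exceptional permutation polynomials over finite fields, arXiv:1811.12631.

[FGS] M. Fried, R. Guralnick, J. Saxl, Schur covers and Carlitz's conjecture, *Israel J. Math.* 82 (1993).

[G] J. von zur Gathen, Values of polynomials over finite fields, *Bull. Austral. Math. Soc.* 43 (1991).

[HX] H. Hollmann, Q. Xiang, A proof of the Welch and Niho conjectures on cross-correlations of binary $m$-sequences, *Finite Fields Appl.* 7 (2001).

[LCX] J. Li, D. B. Chandler, Q. Xiang, Permutation polynomials of degree 6 or 7 over finite fields of characteristic 2, arXiv:1002.2796.

[LW1] Y. Li, M. Wang, On EA-equivalence of certain permutations to power mappings, *Des. Codes Cryptogr.* 58 (2011).

[LW2] Y. Li, M. Wang, On permutation polynomials EA-equivalent to the inverse function over $GF(2^n)$, IACR ePrint 2010/573.

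[M] P. Müller, A Weil-bound free proof of Schur's conjecture, *Finite Fields Appl.* 3 (1997).
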